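\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\title[Failure of the Brauer--Manin principle, via Fermat covers]{A short proof
  of the failure of the Brauer--Manin principle for a simply connected fourfold,
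  via Fermat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kebekus, Pereira and Smeets found simply connected fourfolds over global
  function fields of large characteristic that have no rational point, although
  their Brauer--Manin sets are not empty.  Their proof rests on a Mordell
  theorem for orbifolds in positive characteristic.

  We give a short proof that works over $\bF_q(t)$ for every $q > 40000$, and
  hence in every positive characteristic.  The fourfold is cut out by ten
  diagonal equations.  Its local points are written down explicitly, and the
  absence of rational points comes from one differentiation and Cramer's rule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Limits of the Brauer--Manin obstruction}

Every smooth, projective variety $X$ over a global field $K$ comes with
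inclusions
\[
  X(K) \subseteq X(\bA_K)^{\Br} \subseteq X(\bA_K) = \prod\nolimits_v X(K_v),
\]
where the middle term consists of the adelic points orthogonal to $\Br(X)$.  The
usual way to show that a variety with adelic points has no rational point is to
show that the middle term is empty, or to apply the same idea to finite étale
covers of $X$.  If $X$ is simply connected and $X(\bA_K)^{\Br} \ne \emptyset$,
neither method is available.  The difficulty lies in finding another reason for
such a variety to have no rational point.

\subsection{Main result}

Kebekus, Pereira and Smeets constructed fourfolds of this kind over a global
function field of characteristic $p$, for every sufficiently large prime $p$,
\cite[Thm.~1.1]{KPS}.  We give a short proof of their theorem, in the following
stronger form.

\begin{thm}\label{thm:main}
  Let $q > 40000$ be a prime power and let $K = \bF_q(t)$.  Then, there is a
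  smooth, geometrically integral complete intersection $Z \subset \bP^{14}_K$ of
  dimension four with
  \[
    \pi_1^{\et}(Z_{\overline{K}}) = 0, \qquad
    Z(\bA_K)^{\Br} = Z(\bA_K) \ne \emptyset \qquad\text{and}\qquad
    Z(K) = \emptyset.
  \]
\end{thm}

\begin{rem}[Explicit equations]\label{rem:explicit}
  Consider the five polynomials
  \begin{equation}\label{eq:b}
    b_0 = 1-t, \quad b_1 = t(1-t), \quad b_2 = t^2(1-t), \quad
    b_3 = t, \quad b_4 = t(t-1).
  \end{equation}
  For all but finitely many primes $p$, an example over $\bF_p(t)$ is given by
  \[
    x_j^{32} = \sum_{i=0}^4 b_i^{16}\cdot \bigl(j^{2^i} x_i\bigr)^{32},
    \qquad j = 5, \dots, 14,
  \]
  see Section~\ref{sssec:explicit}.
\end{rem}

\subsubsection{Earlier results}

That the Brauer--Manin set can be non-empty in the absence of rational points was
shown by Skorobogatov \cite{Sko}; Poonen \cite{Po10a} showed the same for the
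étale Brauer--Manin set.  Further examples are due to Harpaz--Skorobogatov
\cite{HS}, Colliot-Thélène--Pál--Skorobogatov \cite{CTPS} and Smeets \cite{Sme}.
None of these varieties is simply connected.  Over number fields, simply
connected examples were derived from Lang's conjectures by Sarnak--Wang
\cite{SW} and Poonen \cite{Po01}, and from the $abc$ conjecture in \cite{Sme}.

The only earlier unconditional construction that we know of is the one in
\cite{KPS}.  It first establishes an orbifold Mordell theorem, using height
inequalities on adapted covers and a rigidity theorem.  It then applies that
theorem to a surface built from a genus-two fibration of Stoppino, and finishes
with a family of Châtelet surfaces over this surface.  The proof below uses none
of these steps.  In particular, it does not reprove the orbifold Mordell theorem,
which has an interest of its own.

\subsection{A fourfold without rational curves}

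Our only diophantine input is the following statement, whose proof takes less
than a page.

\begin{thm}\label{thm:constant}
  Let $k$ be a field, let $e \geq 16$ be an integer that is invertible in $k$,
  and let $c = (c_{ji})$ be a matrix over $k$ that is general in the sense of
  Definition~\ref{def:general}.  Let $Y \subset \bP^{14}_k$ be defined by
  \[
    y_j^e = \sum_{i=0}^4 c_{ji}\cdot y_i^e, \qquad j = 5, \dots, 14.
  \]
  Then, $Y\bigl(k(t)\bigr) = Y(k)$.
\end{thm}

The fourfold $Z$ is obtained from $Y$ by substituting $y_j = b_j x_j^2$, with
$b_0, \dots, b_4$ as in \eqref{eq:b} and $b_j = 1$ otherwise; in characteristic
two, cubes replace squares.  Since none of $b_0, \dots, b_4$ is a constant times
a square, no constant point of $Y$ lifts to $Z(K)$.  Since one of them is a
square in each completion, $Z$ has points everywhere locally.

\subsection{Origin of the ideas}

The variety $Y$ is the \emph{Fermat cover} of $\bP^4$ branched along fifteen
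hyperplanes.  The condition on quadrics in Definition~\ref{def:general} goes back
to Noguchi \cite{Nog} and was developed by Darondeau--Rousseau, who proved that
over $\bC$ these covers are Kobayashi hyperbolic, \cite[Thm.~D]{DR}.  Applying
Cramer's rule to Fermat-type equations and their derivatives is the mechanism
behind the symmetric differentials of Brotbek, Brotbek--Darondeau and Xie,
\cite{Bro, BD, Xie}.  The proof of Theorem~\ref{thm:constant} is an elementary
version of these ideas, valid in any characteristic.

The use of complete intersections, where neither the fundamental group nor the
Brauer group contributes, follows \cite{SW, Po01}.  The passage from $Y$ to $Z$
follows Poonen's construction of curves that violate the Hasse principle,
\cite{Po10b}.  Like that construction, it uses the classical remark that at almost
every place, one of $a$, $b$ and $ab$ is a square.

\section{Notation and standard facts}

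\subsection{Conventions}

Vectors with fifteen entries are indexed by $0, \dots, 14$.  Their products,
powers and derivatives are taken entry by entry.  If $X$ is a variety over a
field $F$, then $\overline{X}$ is its base change to an algebraic closure
$\overline{F}$.  Cohomology is étale cohomology, and $\Br(X) = H^2(X, \bG_m)$.

\subsection{General matrices}

Let $k$ be a field and let $c = (c_{ji})$ be a $10 \times 5$ matrix over $k$,
indexed by $5 \le j \le 14$ and $0 \le i \le 4$.  Write $P_0, \dots, P_4$ for the
standard basis of $k^5$, and $P_5, \dots, P_{14}$ for the rows of $c$.

\begin{defn}[General matrix]\label{def:general}
  The matrix $c$ is \emph{general} if the following holds.
  \begin{enumerate}
  \item\label{il:G1} Any five of the vectors $P_0, \dots, P_{14}$ are linearly
    independent.
  \item\label{il:G2} No non-zero quadratic form vanishes at all of
    $P_0, \dots, P_{14}$.
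  \end{enumerate}
\end{defn}

Both conditions ask that certain determinants be non-zero, so they persist over
every extension field of $k$.

\begin{lem}[Existence of general matrices]\label{lem:exist}
  If $\Sigma \subseteq k$ has more than $716$ elements, then there is a general
  matrix with entries in $\Sigma$.
\end{lem}
\begin{proof}
  Condition~\eqref{il:G1} says that all minors of $c$, of all sizes, are
  non-zero.  A quadratic form that vanishes at $P_0, \dots, P_4$ has no square
  terms, so Condition~\eqref{il:G2} says that the $10 \times 10$ determinant
  $\det (c_{ja}c_{jb})_{j,\, a<b}$ is non-zero.  This determinant equals $\pm 1$
  if the rows of $c$ are the ten vectors $P_a + P_b$ with $0 \le a < b \le 4$.
  Its product with all the minors is therefore a non-zero polynomial in the
  $c_{ji}$.  Each factor has degree at most one in each variable, and each
  variable occurs in $\sum_s \binom{9}{s}\binom{4}{s} = 715$ minors.  The product
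  thus has degree at most $716$ in each variable, and cannot vanish on all of
  $\Sigma^{50}$.
\end{proof}

\begin{notation}\label{not:M}
  Given a general matrix $c$, let $M$ be the $10 \times 15$ matrix
  $(\,c \mid -\mathrm{Id}\,)$.  The equations of $Y$ then read $M(y^e) = 0$.
  Over any extension field of $k$, we identify a vector $u \in \ker M$ with the
  linear form $L_u := \sum_{i=0}^4 u_i T_i$.  This form satisfies
  $L_u(P_j) = u_j$ for all $0 \le j \le 14$.
\end{notation}

\begin{obs}\label{obs:zeros}
  By Condition~\eqref{il:G1}, a non-zero vector in $\ker M$ has at most four
  vanishing entries.  Equivalently, any ten columns of $M$ are linearly
  independent.
\end{obs}

\subsection{Complete intersections}

We use the following standard results.  For the first two, see
\cite[Exp.~XII, Cor.~3.5 and 3.7]{SGA2}; for the others, see
\cite[Exp.~XI, \S 1]{SGA7} and \cite[App.~B]{PV}.

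\begin{fact}[Lefschetz theorems]\label{fact:lefschetz}
  Let $X \subset \bP^N_F$ be a smooth complete intersection of dimension $n$ over
  a field $F$.
  \begin{enumerate}
  \item If $n \ge 2$, then $\overline{X}$ is connected and
    $\pi_1^{\et}(\overline{X}) = 0$.
  \item If $n \ge 3$, then $\Pic(X) = \bZ\cdot \cO_X(1)$.
  \item If $n \ge 3$, then $H^2(\overline{X}, \mu_\ell) \cong \bZ/\ell$ for every
    prime $\ell$ invertible in $F$.
  \item If $n \ge 3$, then $h^1(\cO_X) = h^2(\cO_X) = h^0(\Omega^1_{X/F}) = 0$
    and $h^1(\Omega^1_{X/F}) = 1$.  \qed
  \end{enumerate}
\end{fact}

The next lemma is known: see \cite[App.~A]{PV} and \cite[Cor.~5.5.4]{CTS} for
torsion prime to the characteristic, and \cite[Thm.~11.8]{KM} in general.  Since
the $p$-primary part is less familiar, we include a proof.

\begin{lem}[Brauer groups of complete intersections]\label{lem:brauer}
  If $X$ is a smooth complete intersection of dimension at least three over a
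  field $F$ of characteristic $p > 0$, then $\Br(F) \to \Br(X)$ is surjective.
\end{lem}
\begin{proof}
  We use Fact~\ref{fact:lefschetz} throughout, and show first that the torsion
  group $\Br(\overline{X})$ vanishes.  For every prime $\ell$, the $\ell$th power
  map on $\bG_m$ gives an exact sequence
  \[
    0 \to \Pic(\overline{X})/\ell \to H_\ell \to \Br(\overline{X})[\ell] \to 0,
  \]
  where $H_\ell := H^2(\overline{X}, \mu_\ell)$ for $\ell \ne p$ and
  $H_p := H^1(\overline{X}, \bG_m/\bG_m^p)$.  The group on the left has order
  $\ell$, so it suffices to show that $\# H_\ell \le \ell$.  For $\ell \ne p$,
  this is part of Fact~\ref{fact:lefschetz}.

  For $\ell = p$, let $\iota : \Omega^1_{\cl} \to \Omega^1$ be the inclusion of
  the closed forms on $\overline{X}$, and let $C$ be the Cartier operator, which
  satisfies $C(f^p\omega) = f\cdot C(\omega)$.  Recall from
  \cite[Ch.~0, \S 2]{Ill} and \cite[III, Prop.~4.14]{Mil} the exact sequences of
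  étale sheaves
  \begin{gather*}
    0 \to \cO \xrightarrow{f \mapsto f^p} \cO \xrightarrow{d} \Omega^1_{\cl}
    \xrightarrow{C} \Omega^1 \to 0, \\
    0 \to \bG_m/\bG_m^p \xrightarrow{d\log} \Omega^1_{\cl}
    \xrightarrow{\iota - C} \Omega^1 \to 0.
  \end{gather*}
  As $H^1(\cO) = H^2(\cO) = 0$, the first sequence shows that $C$ maps
  $H^1(\Omega^1_{\cl})$ injectively to the line $H^1(\Omega^1)$.  As
  $H^0(\Omega^1) = 0$, the second identifies $H_p$ with the kernel of $\iota - C$
  on $H^1(\Omega^1_{\cl})$.  Since $H_p \ne 0$, the space $H^1(\Omega^1_{\cl})$
  is a line, spanned by a class $w$ with $C(w) \ne 0$.  An element $\lambda^p w$
  lies in $H_p$ if and only if $\lambda^p\cdot \iota(w) = \lambda\cdot C(w)$, and
  this equation has at most $p$ solutions $\lambda \in \overline{F}$.  Hence,
  $\Br(\overline{X}) = 0$.

  Let $F^s$ be the separable closure of $F$.  For a proper $F^s$-scheme with
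  smooth Picard scheme, base change to $\overline{F}$ is injective on Brauer
  groups, \cite[Cor.~3.4]{DAd}.  This applies to $X_{F^s}$ because
  $H^1(\cO_X) = 0$, so $\Br(X_{F^s}) = 0$.  The Hochschild--Serre spectral
  sequence now embeds the cokernel of $\Br(F) \to \Br(X)$ into
  $H^1(F, \Pic X_{F^s}) = H^1(F, \bZ) = 0$.
\end{proof}

\section{Absence of rational curves --- proof of Theorem~\ref*{thm:constant}}

The \emph{degree} of a vector $f \in k[t]^{15}$ is the largest degree of its
entries.  Call $f$ \emph{primitive} if its entries generate the unit ideal.

\begin{obs}\label{obs:primitive}
  If $f$ is primitive and if $\lambda f \in k[t]^{15}$ for some
  $\lambda \in k(t)^\times$, then $\lambda$ is a polynomial.  In particular,
  $\deg \lambda f \geq \deg f$.
\end{obs}

Suppose that Theorem~\ref{thm:constant} fails.  There is then a primitive vector
$y \in k[t]^{15}$ of degree $m \ge 1$ with $M(y^e) = 0$.  Choose one with $m$
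minimal.

\subsection*{Step 1.  Differentiation}

The derivative $y'$ is not zero.  Otherwise, $k$ would have characteristic
$p > 0$, and $y(t) = \widetilde{y}(t^p)$ for a primitive solution $\widetilde{y}$
of degree $m/p$.  Since $\deg y' < \deg y$, Observation~\ref{obs:primitive} shows
that $y'$ is not a $k(t)$-multiple of $y$.  Consider the vectors
\[
  u := y^e \qquad\text{and}\qquad v := y^{e-1}y' = u'/e.
\]
The matrix $M$ is constant, so both lie in $\ker M$.  They are linearly
independent over $k(t)$: we have $u \ne 0$, and an equality $v = \lambda u$ would
give $y'_j = \lambda y_j$ for all $j$, this being trivial when $y_j = 0$.

\subsection*{Step 2.  A linear system that determines $y^{e-1}$}

Consider the following linear equations for an unknown vector
$\xi \in k(t)^{15}$,
\begin{equation}\label{eq:system}
  M(\xi y) = 0, \qquad M(\xi y') = 0, \qquad \xi_j = 0 \text{ whenever } y_j = 0.
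\end{equation}
By Step~1, the vector $y^{e-1}$ is a solution.  We claim that every solution
$\xi$ is a multiple of it.  The four vectors in the identity
\[
  (\xi y)\cdot v = (\xi y')\cdot u
\]
all lie in $\ker M$.  In terms of Notation~\ref{not:M}, the identity says that
the quadratic form $L_{\xi y}\cdot L_v - L_{\xi y'}\cdot L_u$ vanishes at
$P_0, \dots, P_{14}$.  As $c$ is general, it follows that
\[
  L_{\xi y}\cdot L_v = L_{\xi y'}\cdot L_u \qquad\text{in } k(t)[T_0, \dots, T_4].
\]
The linear form $L_u$ is prime and does not divide $L_v$, so it divides
$L_{\xi y}$.  Hence $\xi y = \lambda y^e$ for some $\lambda \in k(t)$.  Together
with the last equations in \eqref{eq:system}, this gives $\xi = \lambda y^{e-1}$.

\subsection*{Step 3.  Cramer's rule, end of proof}

By Step~2, the system \eqref{eq:system} has rank $14$.  Its coefficients are
polynomials of degree at most $m$.  The signed maximal minors of $14$ independent
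equations therefore form a non-zero solution $\xi \in k[t]^{15}$ of degree at
most $14m$.  This solution is a multiple of the primitive vector $y^{e-1}$, so
Observation~\ref{obs:primitive} gives $(e-1)\cdot m \le 14m$.  That is impossible
for $e \geq 16$ and $m \geq 1$.  \qed

\section{The fourfold \texorpdfstring{$Z$}{Z} --- proof of Theorem~\ref*{thm:main}}

Let $k = \bF_q$ and $K = k(t)$.  Set $(r,e) := (2,16)$ if $q$ is odd, and
$(r,e) := (3,17)$ if $q$ is even.  In either case, $d := re$ is invertible in
$k$.  Let $b_0, \dots, b_4$ be the polynomials \eqref{eq:b} and set $b_j := 1$
for $5 \le j \le 14$.

\subsection{Local powers}

The polynomials \eqref{eq:b} were chosen for two reasons: each has a simple zero,
and the following holds.

\begin{lem}\label{lem:local}
  For every place $v$ of $K$, one of $b_0, \dots, b_4$ is an $r$th power in
  $K_v$.
\end{lem}
\begin{proof}
  By Hensel's lemma, a unit of $\cO_v$ is an $r$th power as soon as its residue
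  is.  At $t = 0$ we can thus take $b_0$, and at $t = 1$ we can take $b_3$.  At
  $t = \infty$, take $b_4 = t^2(1-1/t)$ if $r = 2$, and $b_2 = (-t)^3(1-1/t)$ if
  $r = 3$.  At any other place, $t$ and $1-t$ are units, and the group
  $\cO_v^\times/\cO_v^{\times r}$ has order $1$ or $r$.  Either $b_3 = t$ is an
  $r$th power, or $t$ generates this group.  In the second case,
  $b_i = t^i(1-t)$ is an $r$th power for some $0 \le i < r$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:main}}

\subsection*{Step 1.  Construction}

As $q > 40000$ and $d \le 51$, the field $k$ contains at least $q/d > 716$
elements that are $d$th powers.  Lemma~\ref{lem:exist} gives
$\gamma_{ji} \in k$ such that the matrix $c := (\gamma_{ji}^d)$ is general.  The
bound on $q$ is not used again.  Let $Y$ be the variety of
Theorem~\ref{thm:constant}, and define $Z \subset \bP^{14}_K$ by
$M(b^e x^d) = 0$, that is,
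\begin{equation}\label{eq:Z}
  x_j^d = \sum_{i=0}^4 \gamma_{ji}^d\cdot (b_i x_i^r)^e, \qquad j = 5, \dots, 14.
\end{equation}

\subsection*{Step 2.  Smoothness and simple connectedness}

By Observation~\ref{obs:zeros}, a geometric point $x$ of $Z$ has at least eleven
non-zero coordinates.  The Jacobian matrix at $x$ arises from $M$ by multiplying
the $j$th column by $d\cdot b_j^e x_j^{d-1}$.  It has rank ten, because any ten
columns of $M$ are independent.  Hence $Z$ is a smooth complete intersection of
dimension four.  By Fact~\ref{fact:lefschetz}, it is geometrically integral and
$\pi_1^{\et}(Z_{\overline{K}}) = 0$.

\subsection*{Step 3.  Adelic points}

Given a place $v$, use Lemma~\ref{lem:local} to find $i \le 4$ and $x_i \in K_v$
with $b_i x_i^r = 1$.  Set the other four of $x_0, \dots, x_4$ equal to zero, and
set $x_j := \gamma_{ji}$ for $j \geq 5$.  This solves \eqref{eq:Z}, so
$Z(\bA_K) \ne \emptyset$.  By Lemma~\ref{lem:brauer}, every class in $\Br(Z)$
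comes from $\Br(K)$.  Global reciprocity therefore gives
$Z(\bA_K)^{\Br} = Z(\bA_K)$.

\subsection*{Step 4.  Rational points, end of proof}

Suppose that $x \in Z(K)$.  Then $y := b x^r$ is a $K$-point of $Y$, and lies in
$Y(k)$ by Theorem~\ref{thm:constant}.  At most four coordinates of $x$ vanish, so
there are indices $i \le 4 < j$ with $x_i x_j \ne 0$.  We obtain
\[
  b_i\cdot (x_i/x_j)^r = y_i/y_j \in k^\times.
\]
This is absurd, because $b_i$ has a simple zero.  Hence, $Z(K) = \emptyset$.
\qed

\subsection{Notes on the construction}

The following complements are not needed for Theorem~\ref{thm:main}.

\subsubsection{Explicit coefficients}\label{sssec:explicit}

Take $d = 32$ and $\gamma_{ji} := j^{2^i} \in \bZ$.  Every determinant in the
proof of Lemma~\ref{lem:exist} then has the form $\det(j^{n})_{j,n}$, with
distinct positive integers $j$ and distinct exponents $n$, of the form
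$32\cdot 2^i$ or $32\cdot(2^a+2^b)$.  Such a determinant is a non-zero integer:
by Descartes' rule of signs, a non-zero real polynomial with at most $s$ terms
has fewer than $s$ positive roots.  The matrix $c$ is thus general modulo all but
finitely many primes, which proves Remark~\ref{rem:explicit}.

\subsubsection{A non-isotrivial example}

The variety $Z_{\overline{K}}$ can be defined over $\overline{k}$.  To avoid
this, add a coordinate $x_{15}$ and one more equation of the form \eqref{eq:Z},
with $\gamma_{15,i} := t^i$.  The new row $P_{15} = (1, t^d, \dots, t^{4d})$ lies
in no hyperplane defined over $\overline{k}$, so any five of
$P_0, \dots, P_{15}$ are independent.  Steps~2 and 3 therefore apply in the same
way to the resulting fourfold $Z' \subset \bP^{15}_K$, and $Z'(K) = \emptyset$
because $Z'$ maps to $Z$.

Suppose that $Z'_{\overline{K}}$ could be defined over $\overline{k}$.  Its
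canonical bundle is ample, so its automorphism group is finite, \cite{MDLM}, and
all automorphisms would be defined over $\overline{k}$.  The same would hold for
the quotient by the diagonal action of $\mu_d^{16}$, which is $\bP^4$, and for
its sixteen branch hyperplanes.  Some $g \in \mathrm{PGL}_5(\overline{K})$ would
thus take $[P_0], \dots, [P_{15}]$ to $\overline{k}$-points.  The first six of
these points form a projective frame over $k$, so $g$ would be defined over
$\overline{k}$.  But $[P_{15}]$ is not a $\overline{k}$-point.

\subsubsection{Surfaces with finitely many rational points}

The same equations also give \cite[Thm.~1.4]{KPS}.  By the argument of Step~2,
$S := Y \cap \{y_3 = y_4 = 0\}$ is a smooth complete intersection surface in
$\bP^{12}_k$.  It is geometrically simply connected, with ample canonical bundle
$\cO_S(10e-13)$.  The set $S(K) = S(k)$ is finite and contains the point
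$[1:0:0:0:0:\gamma_{5,0}^r: \dots :\gamma_{14,0}^r]$.  As $K$ is infinite,
Bertini's theorem gives a pencil of hyperplane sections of $S_K$ whose base locus
is étale over $K$ and avoids $S(K)$.  Blowing up this locus yields a smooth,
geometrically simply connected surface of general type that has a dominant
morphism to $\bP^1_K$ and a finite, non-empty set of $K$-points.

\end{document}
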